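\documentclass[onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{A Greedy Construction for Adaptive Private Information Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In adaptive private information retrieval (PIR), a user fetches a file from $N$ servers with $X$-secure $K$-coded storage, hides its index from any $T$ of them, and does not know how many servers will be stragglers. Zhu and Tang proved that every \emph{feasible PIR coding framework} yields, over the same finite field, a scheme with retrieval rate $1-\frac{K+X+T-1}{N-S}$ for all numbers of stragglers $0\leq S\leq N-(K+X+T)$ at once. Their proof constructs an explicit query array and verifies four conditions on it. This paper gives a simpler proof, in which a one-step greedy rule replaces the array. The rule also reduces the file size by a factor of $\lambda=N-(K+X+T-1)$. Applied to a code of Jia and Jafar, it gives an adaptive scheme over every finite field of size at least $N+\lambda$, where the earlier bound was $N+\max\{K,\lambda\}$.
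\end{abstract}

\section{Introduction}
The requests sent to a remote database can reveal as much as the data it holds. Private information retrieval (PIR), due to Chor \emph{et al.} \cite{chor}, lets a user fetch one of $M$ files from $N$ servers while hiding which file is wanted. For large files the download dominates the communication, so a scheme is judged by its retrieval rate, which is the file size divided by the download. Sun and Jafar \cite{sun} determined the best rate for replicated storage.

Real systems contain \emph{stragglers}, that is, servers that answer late or never. A scheme built for the worst case wastes bandwidth when there are few of them. In an \emph{adaptive} scheme each server instead sends a stream of responses, and the user stops listening at a point that depends on the number $S$ of stragglers that actually occur.

Tajeddine and El Rouayheb \cite{tajeddine} studied this problem for MDS-coded storage without collusion. Bitar and El Rouayheb \cite{staircasePIR} treated replicated storage with $T$ colluding servers. For $X$-secure $K$-coded storage with $T$ colluding servers, Jia and Jafar \cite{jia2020,jia2022} reached the rate $1-\frac{K+X+T-1}{N-S}$ when $S$ is known before retrieval. Zhu and Tang \cite{zhu} then removed the need to know $S$. They isolated a building block, the \emph{feasible PIR coding framework}, and showed that any such block can be turned into an adaptive scheme with the same rate and over the same field. Most of their proof concerns a query array, which is defined by a recursion on cyclically shifted indices and then checked against four conditions. This suggests the following question.

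\noindent\textbf{\emph{Can a feasible framework be made adaptive by a short argument that needs no explicit query array?}}

It can. Write $\lambda=N-(K+X+T-1)$. The contributions of this paper are as follows.
\begin{enumerate}
\item We reprove the theorem of Zhu and Tang for every feasible framework. The whole combinatorial content is Lemma~\ref{lem:greedy}, which rests on one observation: from $r$ sets, each containing $r+1$ different types, one can greedily pick representatives of $r$ different types. The file size drops from $K\lambda\cdot\lcm(1,\ldots,\lambda)$ to $K\cdot\lcm(1,\ldots,\lambda)$.
\item We verify directly that the code of Jia and Jafar \cite{jia2020} is a feasible framework. This makes the existence result self-contained and lowers the required field size from $N+\max\{K,\lambda\}$ to $N+\lambda$.
\end{enumerate}
Table~\ref{tab:compare} lists the resulting parameters.

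\begin{table}[htbp]
\centering
\caption{Schemes of rate $1-\frac{K+X+T-1}{N-S}$ for $X$-secure $K$-coded storage and $T$ colluding servers}\label{tab:compare}
\begin{tabular}{|c|c|c|c|}
\hline
Scheme & $S$ may be unknown & File size & Sufficient field size\\ \hline
Jia--Jafar \cite{jia2020} & no & $K(\lambda-S)$ & $N+\lambda$\\ \hline
Jia--Jafar \cite{jia2022} & no & $K\cdot\lcm(1,\ldots,\lambda)$ & $N+\max\{K,\lambda\}$\\ \hline
Zhu--Tang \cite{zhu} & yes & $K\lambda\cdot\lcm(1,\ldots,\lambda)$ & $N+\max\{K,\lambda\}$\\ \hline
This paper & yes & $K\cdot\lcm(1,\ldots,\lambda)$ & $N+\lambda$\\ \hline
\end{tabular}
\end{table}

The closest work is \cite{zhu}, from which we take the model, the framework, and the plan of requesting some rows again and decoding backwards. That plan appears earlier in communication-efficient secret sharing, in the work of Huang, Langberg, Kliewer and Bruck \cite{huang} and of Bitar and El Rouayheb \cite{staircase}. There one symbol is taken from every existing block, and the symbols taken are regrouped into new blocks. In \cite{huang} any regrouping will do. Coded storage adds an obstacle: the rows of a file are encoded in $\lambda$ different ways, and rows requested together must be encoded differently. Zhu and Tang meet this requirement by prescribing the position of every row. The new point here is that nothing has to be prescribed, because the usual greedy choice of distinct representatives never gets stuck.

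Section~\ref{sec:problem} states the problem. Section~\ref{sec:framework} recalls the framework and implements it. Section~\ref{sec:scheme} constructs the adaptive scheme and proves the theorems, and Section~\ref{sec:conclusion} concludes.

\subsubsection*{Notation}
Indices start at $0$, and $[a:b)=\{a,\ldots,b-1\}$, $[a:b]=\{a,\ldots,b\}$. The residue of $p$ modulo $\lambda$ is $(p)_\lambda$. The rows of a matrix $\mathbf{W}$ indexed by $\mathcal{R}$ form $\mathbf{W}(\mathcal{R},:)$. Entropies are in $q$-ary units. \emph{Noise} always means uniform symbols of $\mathbb{F}_q$, independent of each other, of the files, and of the desired index.

\section{Problem Formulation}\label{sec:problem}
We use the model of \cite{zhu}. Fix integers $M,K\geq1$, $X,T\geq0$ and $N$ such that
\[
\lambda\triangleq N-(K+X+T-1)\geq 1 .
\]
The files $\mathbf{W}^{(0)},\ldots,\mathbf{W}^{(M-1)}$ are independent and uniform on $\mathbb{F}_q^L$. Server $n\in[0:N)$ stores $\mathcal{Y}_n$, subject to three requirements.
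\begin{itemize}
\item \textbf{Secrecy:} the contents of any $X$ servers are independent of the files.
\item \textbf{Reliability:} the contents of any $K+X$ servers determine all files.
\item \textbf{Storage Overhead:} $H(\mathcal{Y}_n)=ML/K$ for every $n$.
\end{itemize}

\begin{Definition}[Adaptive PIR]
To retrieve $\mathbf{W}^{(\theta)}$, the user sends $F$ queries to each server, generated independently of the storage. Server $n$ returns responses $\mathcal{A}_{n,0},\ldots,\mathcal{A}_{n,F-1}$ in this order, each a function of its queries and of $\mathcal{Y}_n$. The scheme is \emph{adaptive} for up to $S_{\max}$ stragglers if there are integers $1\leq F_0\leq\cdots\leq F_{S_{\max}}\leq F$ for which the following hold.
\begin{itemize}
\item \textbf{Correctness:} for every $S\in[0:S_{\max}]$, the user can recover $\mathbf{W}^{(\theta)}$ from the queries and the first $F_S$ responses of any $N-S$ servers.
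\item \textbf{Privacy:} the joint distribution of the queries, responses and contents of any $T$ servers does not depend on $\theta$.
\end{itemize}
\end{Definition}

Let $D_S$ be the maximum of $\sum_{n\in\Delta}\sum_{j<F_S}H(\mathcal{A}_{n,j})$ over sets $\Delta$ of $N-S$ servers. The scheme \emph{achieves} rate $R$ with $S$ stragglers if $L/D_S\geq R$. Note that $D_S$ is at most the number of symbols downloaded.

\section{Feasible PIR Coding Framework and an Implementation}\label{sec:framework}

\subsection{The Framework}
In the framework of \cite{zhu}, each file is a $\lambda\times K$ matrix with entries $w^{(m)}_{i,k}$, and the user asks for a nonempty set $\mathcal{R}\subseteq[0:\lambda)$ of rows of file $\theta$. A framework is specified by points $\alpha_0,\ldots,\alpha_{N-1}\in\mathbb{F}_q$ and fixed functions $b_{i,k}$ and $v^{(\mathcal{R})}_{i,k,t}$, which are evaluated only at these points.

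\subsubsection*{Secure Distributed Storage}
For all $m\in[0:M)$ and $i\in[0:\lambda)$, server $n$ stores the value at $\alpha_n$ of
\begin{equation}\label{eq:storage}
f^{(m)}_i(x)=\sum_{k=0}^{K-1}w^{(m)}_{i,k}\,b_{i,k}(x)+\sum_{k=K}^{K+X-1}z^{(m)}_{i,k}\,b_{i,k}(x),
\end{equation}
where the $z^{(m)}_{i,k}$ are noise.

\subsubsection*{Query Phase}
For all $m\in[0:M)$, $i\in\mathcal{R}$ and $k\in[0:K)$, server $n$ receives the value at $\alpha_n$ of
\begin{equation}\label{eq:query}
g^{(m)}_{i,k}(x)=\mathbf{1}\{m=\theta\}\,v^{(\mathcal{R})}_{i,k,T}(x)+\sum_{t=0}^{T-1}u^{(m)}_{i,k,t}\,v^{(\mathcal{R})}_{i,k,t}(x),
\end{equation}
where the $u^{(m)}_{i,k,t}$ are noise.

\subsubsection*{Answer Phase}
The response of server $n$ consists of the $K$ symbols $A_0(\alpha_n),\ldots,A_{K-1}(\alpha_n)$, where
\begin{equation}\label{eq:answer}
A_k(x)=\sum_{m=0}^{M-1}\sum_{i\in\mathcal{R}}g^{(m)}_{i,k}(x)\,f^{(m)}_i(x).
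\end{equation}

\begin{Definition}[Feasible PIR Coding Framework \cite{zhu}]\label{def:feasible}
The framework is \emph{feasible} if the following hold for every nonempty $\mathcal{R}\subseteq[0:\lambda)$.
\begin{enumerate}
\item[F0:] For every $i$, the matrix $\big(b_{i,k}(\alpha_n)\big)$ with columns $k\in[0:K+X)$ and rows indexed by any $K+X$ servers is invertible.
\item[F1:] For every $i$, the matrix $\big(b_{i,K+t}(\alpha_n)\big)$ with columns $t\in[0:X)$ and rows indexed by any $X$ servers is invertible. For every $i\in\mathcal{R}$ and $k\in[0:K)$, so is the matrix $\big(v^{(\mathcal{R})}_{i,k,t}(\alpha_n)\big)$ with columns $t\in[0:T)$ and rows indexed by any $T$ servers.
\item[F2:] For every $\mathcal{D}\subsetneq\mathcal{R}$, a user who knows $\mathbf{W}^{(\theta)}(\mathcal{D},:)$ can recover $\mathbf{W}^{(\theta)}(\mathcal{R},:)$ from the queries and the responses of any $N-\lambda+|\mathcal{R}\setminus\mathcal{D}|$ servers.
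\end{enumerate}
\end{Definition}
The cases $\mathcal{D}=\varnothing$ and $\mathcal{D}\neq\varnothing$ of F2 are the conditions $\widetilde{\mathrm{F}}2$ and $\widetilde{\mathrm{F}}3$ of \cite{zhu}. Letting the decoder use the queries can only weaken the hypothesis, so every framework that is feasible in \cite{zhu} is feasible here.

\subsection{An Implementation}
The following code is, up to normalization, the cross-subspace alignment code with successive decoding of Jia and Jafar \cite{jia2020}.

\begin{Lemma}\label{lem:framework}
A feasible framework exists over $\mathbb{F}_q$ whenever $q\geq N+\lambda$.
\end{Lemma}
\begin{proof}
Choose distinct elements $\alpha_0,\ldots,\alpha_{N-1},\beta_0,\ldots,\beta_{\lambda-1}$ of $\mathbb{F}_q$, and set
\[
b_{i,k}(x)=(x-\beta_i)^k,\qquad
v^{(\mathcal{R})}_{i,k,t}(x)=x^t\quad(t<T),\qquad
v^{(\mathcal{R})}_{i,k,T}(x)=(x-\beta_i)^{-k-1}.
\]
Each matrix in F0 and F1 is a Vandermonde matrix on distinct points, possibly with its rows scaled by the nonzero factors $(\alpha_n-\beta_i)^K$. Hence F0 and F1 hold.

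Each $f^{(m)}_i$ has degree at most $K+X-1$, and the noise part of each $g^{(m)}_{i,k}$ has degree at most $T-1$. Therefore
\begin{equation}\label{eq:poles}
A_k(x)=\sum_{i\in\mathcal{R}}\sum_{s=0}^{k}\frac{w^{(\theta)}_{i,s}}{(x-\beta_i)^{k-s+1}}+I_k(x),
\end{equation}
where $I_k$ is a polynomial of degree less than $K+X+T-1=N-\lambda$. For F2, put $\mathcal{U}=\mathcal{R}\setminus\mathcal{D}$ and decode the columns $k=0,\ldots,K-1$ in turn. At step $k$, the terms of \eqref{eq:poles} with $s<k$ or $i\in\mathcal{D}$ are known. Subtract them and multiply by $\prod_{i\in\mathcal{U}}(x-\beta_i)$. The result is
\[
\bigg(\sum_{i\in\mathcal{U}}\frac{w^{(\theta)}_{i,k}}{x-\beta_i}+I_k(x)\bigg)\prod_{i\in\mathcal{U}}(x-\beta_i),
\]
a polynomial of degree less than $N-\lambda+|\mathcal{U}|$. The responses give its values at that many points, so it can be interpolated. For $i\in\mathcal{U}$, its value at $\beta_i$ is $w^{(\theta)}_{i,k}\prod_{i'\in\mathcal{U}\setminus\{i\}}(\beta_i-\beta_{i'})$, which reveals $w^{(\theta)}_{i,k}$.
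\end{proof}

The implementation in \cite{zhu} uses Lagrange codes instead. It needs points $\alpha_n$ and a $\lambda\times(K+X)$ array $(\beta_{i,k})$ satisfying four constraints: each row of the array has distinct entries (P0); so does each of its first $K$ columns (P1); the $\alpha_n$ are distinct (P2); and no $\alpha_n$ occurs in the first $K$ columns (P3). The optimality claim for the field size in \cite{zhu} refers to these constraints. Our scheme does not use them, but we record the claim for completeness and prove it in the Appendix.

\begin{Lemma}\label{lem:field}
The constraints P0--P3 can be met in $\mathbb{F}_q$ if and only if $q\geq N+\max\{K,\lambda\}$.
\end{Lemma}

\section{General Adaptive PIR Scheme}\label{sec:scheme}
Throughout this section, fix an arbitrary feasible framework over $\mathbb{F}_q$.

\subsection{Secure Distributed Storage}
Let $P=\lcm(1,\ldots,\lambda)$ and $L=PK$, and write each file as a $P\times K$ matrix. The \emph{type} of row $p\in[0:P)$ is $(p)_\lambda$. Encode every row of type $i$ by \eqref{eq:storage}, using the functions $b_{i,k}$ and fresh noise. Reliability follows from F0. Also by F0, each stored symbol is a nonzero linear form in its own $K+X$ uniform symbols, so $H(\mathcal{Y}_n)=MP=ML/K$.

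Call a nonempty set $\mathcal{R}\subseteq[0:P)$ \emph{admissible} if its rows have different types. To \emph{request} such a set, run \eqref{eq:query} and \eqref{eq:answer} for its set of types, with fresh noise and with row $p\in\mathcal{R}$ in the role of row $(p)_\lambda$. The rows and noise involved have the same joint distribution as in the framework, so F2 gives the following rule.
\begin{quote}
$(\star)$ If all but $r\geq1$ rows of $\mathbf{W}^{(\theta)}(\mathcal{R},:)$ are known, then the responses of any $N-\lambda+r$ servers to the request for $\mathcal{R}$ determine the remaining rows.
\end{quote}
With $S$ stragglers, one request can thus deliver $r=\lambda-S$ new rows. We need a single list of requests whose first $P/r$ members deliver the whole file, for every $r$.

\subsection{An Illustrative Example}
Take $N=8$ and $K=X=T=2$, so that $\lambda=3$ and $P=6$. (For these parameters \cite{zhu} uses $18$ rows.) The user requests the six sets $\mathcal{R}_j$ of Table~\ref{tab:example}. The block $\mathcal{B}_j$ consists of the rows that request $j$ is responsible for delivering.

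\begin{table}[htbp]
\centering
\caption{Requests and blocks for $\lambda=3$}\label{tab:example}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$j$ & $0$ & $1$ & $2$ & $3$ & $4$ & $5$\\ \hline
$\mathcal{R}_j$ & $\{0,1,2\}$ & $\{3,4,5\}$ & $\{0,4\}$ & $\{1\}$ & $\{3\}$ & $\{0\}$\\ \hline
$\mathcal{B}_j$ for $S=0$ & $\{0,1,2\}$ & $\{3,4,5\}$ & & & & \\ \hline
$\mathcal{B}_j$ for $S=1$ & $\{1,2\}$ & $\{3,5\}$ & $\{0,4\}$ & & & \\ \hline
$\mathcal{B}_j$ for $S=2$ & $\{2\}$ & $\{5\}$ & $\{4\}$ & $\{1\}$ & $\{3\}$ & $\{0\}$\\ \hline
\end{tabular}
\end{table}

Without stragglers, the first two requests deliver the file. To prepare for one straggler, we move one row out of each block and into a new block. After taking row $0$ from the first block, we avoid row $3$, which has the same type, and take row $4$. The user now decodes $\mathcal{R}_2$ first, which leaves only two unknown rows in each of $\mathcal{R}_1$ and $\mathcal{R}_0$. To prepare for two stragglers, we again move one row out of each block, and the user decodes from right to left. The three rates are $3/8$, $2/7$ and $1/6$.

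\subsection{General Construction}

\begin{Lemma}\label{lem:greedy}
There are admissible sets $\mathcal{R}_0,\ldots,\mathcal{R}_{P-1}$ with the following property. For every $r\in[1:\lambda]$, the set $[0:P)$ has a partition into blocks $\mathcal{B}_0,\ldots,\mathcal{B}_{P/r-1}$ of size $r$ such that
\begin{equation}\label{eq:invariant}
\mathcal{B}_j\subseteq\mathcal{R}_j\subseteq\mathcal{B}_j\cup\mathcal{B}_{j+1}\cup\cdots\cup\mathcal{B}_{P/r-1},\qquad\forall\,j\in[0:P/r).
\end{equation}
\end{Lemma}
\begin{proof}
We proceed in stages $r=\lambda,\lambda-1,\ldots,1$. By the end of stage $r$, the sets $\mathcal{R}_j$ with $j<P/r$ have been fixed for good. For $r=\lambda$, take $\mathcal{R}_j=\mathcal{B}_j=[j\lambda:(j+1)\lambda)$.

Suppose that stage $r+1$ is complete. The coprime integers $r$ and $r+1$ both divide $P$, so the $P/(r+1)$ blocks can be split into groups of $r$. Within each group, visit the blocks in turn, and remove from each one a row whose type differs from the types already removed in that group. Such a row exists, because the block contains $r+1$ different types and at most $r-1$ are excluded. The $r$ rows removed from a group form an admissible set. Give it the next unused index $j$, and let it be both $\mathcal{R}_j$ and $\mathcal{B}_j$.

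All blocks now have size $r$, so there are $P/r$ of them. Old blocks have only shrunk, and rows have only moved to blocks of larger index. Hence \eqref{eq:invariant} still holds for the old indices, and it is immediate for the new ones.
\end{proof}

\subsubsection*{Query and Answer Phases}
The sets of Lemma~\ref{lem:greedy} are public and do not depend on $\theta$ or $S$. The user requests $\mathcal{R}_0,\ldots,\mathcal{R}_{P-1}$, and every server answers in this order. Thus $F=P$.

\subsubsection*{Decoding Phase}
Let $S\in[0:\lambda)$, and put $r=\lambda-S$ and $F_S=P/r$. Take the partition that Lemma~\ref{lem:greedy} provides for this $r$, and decode its blocks in the order $j=F_S-1,\ldots,0$. When $\mathcal{B}_j$ is reached, \eqref{eq:invariant} shows that all rows of $\mathcal{R}_j$ other than the $r$ rows of $\mathcal{B}_j$ are known. By $(\star)$, any $N-\lambda+r=N-S$ responses to request $j$ deliver $\mathcal{B}_j$. The blocks cover $[0:P)$, so the whole file is recovered. The $N-S$ servers used may even differ from one request to the next.

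Each response has $K$ symbols, so $D_S\leq (N-S)KP/(\lambda-S)$ and
\[
\frac{L}{D_S}\geq\frac{\lambda-S}{N-S}=1-\frac{K+X+T-1}{N-S}.
\]
Together with the check of secrecy and privacy in Section~\ref{sec:privacy}, this proves Theorem~1 of \cite{zhu}, with a smaller file size.

\begin{Theorem}\label{thm:main}
Let $N>K+X+T-1$. Every feasible PIR coding framework over $\mathbb{F}_q$ yields an adaptive PIR scheme over the same field, with file size $K\cdot\lcm(1,\ldots,\lambda)$, that achieves the rate $1-\frac{K+X+T-1}{N-S}$ simultaneously for all $0\leq S\leq N-(K+X+T)$.
\end{Theorem}

Combining it with Lemmas~\ref{lem:framework} and~\ref{lem:field} gives Theorem~2 of \cite{zhu}, with a smaller field when $K>\lambda$.

\begin{Theorem}\label{thm:exist}
Let $N>K+X+T-1$. For every prime power $q\geq N+\lambda$, there is an adaptive PIR scheme over $\mathbb{F}_q$ that achieves the rate $1-\frac{K+X+T-1}{N-S}$ simultaneously for all $0\leq S\leq N-(K+X+T)$. In particular, it exists for every prime power $q\geq N+\max\{K,\lambda\}$, and this last bound is the optimal one under the constraints P0--P3.
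\end{Theorem}

\begin{Remark}
The file size cannot be lowered for schemes of this form, by an integrality argument like the one in \cite{huang}. Suppose that every response has $K$ symbols and that exactly $(N-S)L/(\lambda-S)$ symbols are downloaded for each $S$. Then $L/K=(\lambda-S)F_S$ for all $S\in[0:\lambda)$, so $L$ is a multiple of $K\cdot\lcm(1,\ldots,\lambda)$.
\end{Remark}

\subsection{Secrecy and Privacy}\label{sec:privacy}
Both properties follow from the one-time pad: if $\mathbf{V}$ is invertible and $\mathbf{z}$ is uniform, then $\mathbf{c}+\mathbf{V}\mathbf{z}$ is uniform for every fixed $\mathbf{c}$.

\subsubsection*{Secrecy}
Fix $X$ servers and condition on the files. By \eqref{eq:storage} and F1, the $X$ symbols that these servers store for any one row of any one file have the form $\mathbf{c}+\mathbf{V}\mathbf{z}$. Each such row has its own noise. The contents of these servers are therefore uniform whatever the files are.

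\subsubsection*{Privacy}
Fix $T$ servers and an index $\theta$. By \eqref{eq:query} and F1, the $T$ values that these servers receive of any one query function have the form $\mathbf{c}+\mathbf{V}\mathbf{z}$. Each query function of each request has its own noise. Their queries are therefore uniform and independent of the storage, whatever $\theta$ is. Their responses are computed from the queries and the storage by a rule that does not involve $\theta$. Hence the joint distribution of all three does not depend on $\theta$. This completes the proof of Theorem~\ref{thm:main}.

\section{Concluding Remarks}\label{sec:conclusion}
Making a feasible framework adaptive requires only a way to pass from blocks of size $r+1$ to blocks of size $r$ without repeating a type, and a greedy choice does this. With the code of \cite{jia2020}, the resulting scheme needs no larger a field than that code does for a known number of stragglers. We do not address whether the field size can be brought close to $N$, as asked in \cite{zhu}, or whether the rate is asymptotically optimal, as conjectured in \cite{jia2020} for the case without stragglers.

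\appendix[Proof of Lemma~\ref{lem:field}]
The argument is essentially that of \cite{zhu}. Put $\mu=\max\{K,\lambda\}$. By P0 and P1, the first $K$ columns of the array contain at least $\mu$ different elements. By P2 and P3, the $\alpha_n$ are $N$ further elements, so $q\geq N+\mu$. Conversely, choose distinct elements $\alpha_0,\ldots,\alpha_{N-1},\gamma_0,\ldots,\gamma_{\mu-1}$. Setting $\beta_{i,k}=\gamma_{(i+k)\bmod\mu}$ for $k<K$ and $\beta_{i,K+t}=\alpha_t$ for $t<X$ satisfies P0--P3.

\end{document}
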